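\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\UT}{\operatorname{UT}}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

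\title[Horofunctions on nilpotent groups of arbitrary class]{On the horofunction boundary of nilpotent groups of arbitrary class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader and Finkelshtein conjectured that a finitely generated nilpotent group acts trivially on the reduced horoboundary of each of its Cayley graphs. They proved this for the Heisenberg group, and Bodart and Tashiro found a counterexample of class three. We prove the conjecture for a family of groups of all nilpotency classes, into which every finitely generated torsion-free nilpotent group embeds. For the integral points of a two-generator unipotent group of class at least three over a number field, it holds exactly when the field is totally imaginary. On Busemann points it holds for every lattice in a complex nilpotent Lie group. The proof rests on a sorting theorem for products of conjugates.
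\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group with a word metric. The horofunctions of $\Gamma$, introduced by Gromov \cite{G}, are the limits, up to additive constants, of the distance functions from points tending to infinity. Those obtained along geodesic rays are called {\bf Busemann points}. Identifying horofunctions whose difference is bounded gives the {\bf reduced horoboundary}, on which $\Gamma$ acts by translations.

For abelian groups the horofunctions were described by Rieffel \cite{R} and Develin \cite{D}. Bader and Finkelshtein \cite{BF} showed that in this case the reduced horoboundary is a finite set of fixed points. They also proved that the action is trivial for the discrete Heisenberg group, and proposed the following.

\begin{conj}[\cite{BF}]
A finitely generated nilpotent group acts trivially on its reduced horoboundary, whatever finite generating set is chosen.
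\end{conj}

Bodart and Tashiro \cite{BT} disproved this for the free nilpotent group of rank two and class three, with its standard generators. The question is then which groups satisfy the conjecture, and one might expect the answer to be a restriction on the nilpotency class. We show that there is no such restriction. The counterexample depends on the positivity of squares of real numbers, and it disappears when $\bbZ$ is replaced by $\bbZ[i]$.

Let $\Gamma$ be a lattice in a simply connected nilpotent Lie group $N$. We call $\Gamma$ {\bf nonsingular} if no element of $\Gamma\setminus[N,N]$ becomes central in a nonabelian simply connected quotient of $N$. This condition involves only the largest quotient of class two. It holds, for instance, if $N$ is a complex Lie group whose Lie algebra is generated over $\bbC$ by two elements.

\begin{mthm}\label{thmA}
Let $\Gamma$ be a lattice in a simply connected complex nilpotent Lie group, endowed with any finite generating set.
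\begin{enumerate}
\item The Busemann points form a finite subset of the reduced horoboundary, and $\Gamma$ fixes each point of this subset.
\item If $\Gamma$ is nonsingular, then it acts trivially on the whole reduced horoboundary.
\end{enumerate}
\end{mthm}

The proof applies to a larger family of groups. It gives part (1) for the unitriangular groups $\UT_n(\bbZ)$, and it recovers the theorem of \cite{BF} on the Heisenberg group. Part (2) is false without the nonsingularity assumption. Nevertheless, it supplies enough examples to show that no torsion-free subgroup is an obstruction to the conjecture.

\begin{mthm}\label{thmB}
Every finitely generated torsion-free nilpotent group embeds in a finitely generated torsion-free nilpotent group which acts trivially on its reduced horoboundary for every finite generating set.
\end{mthm}

For groups with two generators over a number field we obtain a complete answer.

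\begin{mthm}\label{thmC}
Let $K$ be a number field, let $U$ be a unipotent $K$-group of class at least three whose Lie algebra is generated by two elements, and let $\Gamma<U(K)$ be an arithmetic subgroup. Then $\Gamma$ acts trivially on its reduced horoboundary for every finite generating set if and only if $K$ has no real embedding.
\end{mthm}

We do not classify all the nilpotent groups satisfying the conjecture. To our knowledge, it has not previously been verified for any torsion-free group of class greater than two. In arbitrary class, Walsh \cite{W} found finite orbits of Busemann points, one for each facet of the convex hull of the generators in the abelianization. In class two with cyclic commutator subgroup, the orbits of Busemann points were classified in \cite{BT}.

As in \cite{BF}, the triviality of the action will come from their property EH. There it is derived from an estimate of the word norm up to bounded error. We do not estimate the norm. Instead, we show that an arbitrary infinite word can absorb certain commutators at a bounded cost in length. The main step, the sorting theorem, is a repeated cancellation in the manner of Prouhet. Totally imaginary fields play a similar role in the work of Larsen and Nguyen \cite{LN} on Waring's problem in unipotent groups. We also cut paths into boundedly many pieces, following an idea of Burago \cite{Bu}.

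In Section~\ref{sec2} we define absorption and derive its consequences for the boundary. Section~\ref{sec3} contains the sorting theorem, and Section~\ref{sec4} the proof of Theorem~\ref{thmA}. Theorems~\ref{thmB} and~\ref{thmC} are proved in Section~\ref{sec5}. Section~\ref{sec6} shows that nonsingularity cannot be omitted.

\section{Reduced Horoboundaries and Absorption}\label{sec2}

Let $S$ be a finite symmetric generating set of $\Gamma$, with norm $|\cdot|$ and metric $d(x,y)=|x^{-1}y|$. A horofunction is a pointwise limit of functions $d(\cdot,w_n)-|w_n|$ with $|w_n|\to\infty$. The class of a horofunction $h$ in the reduced horoboundary is fixed by $\Gamma$ if and only if $h(gx)-h(x)$ is bounded in $x$ for each $g\in\Gamma$.

The group $\Gamma$ has {\bf property EH} if for every $S$ there is a constant $C$ such that, for each $E\in[\Gamma,\Gamma]$,
\[ \big||Ey|-|y|\big|\leq C \quad\text{for all but finitely many } y\in\Gamma. \]
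By \cite[Proposition 2.2]{BF}, such a group acts trivially on all its reduced horoboundaries.

From now on $\Gamma$ is a lattice in a simply connected nilpotent Lie group $N$. We identify $N$ with its Lie algebra $\fn$ by the exponential map, so that elements can be both added and multiplied. Then $g^k=kg$ and $gXg^{-1}=\Ad(g)X$. Ideals are the connected normal subgroups, and their additive and multiplicative cosets coincide. We write $\fn=\fn_1\supset\fn_2\supset\cdots$ for the lower central series and fix a Euclidean norm on $\fn$.

We use the following standard facts, see \cite[Chapter 5]{CG}. The $\bbZ$-span $L$ of $\Gamma$ is an additive lattice in $\fn$, the group $\Gamma$ contains a multiple of $L$, and $\bbQ L$ is a rational form of $\fn$. If $\fj$ is a rational ideal, then $\Gamma\cap\fj$ is a lattice in $\fj$, and any subgroup of $\Gamma\cap\fj$ spanning $\fj$ has finite index in it.

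For $A\subset\Gamma$ let $\fj_A$ be the ideal generated by $[A,\fn]$. It is rational, and it is the smallest ideal modulo which $A$ is central. Thus $\Gamma$ is nonsingular if and only if $\fj_a=\fn_2$ for all $a\in\Gamma\setminus\fn_2$, or equivalently
\begin{equation}\label{eq:nonsing}
[a,\fn]+\fn_3=\fn_2\quad\text{for all } a\in\Gamma\setminus\fn_2 .
\end{equation}

A finite word $w$ over $S$ has length $\ell(w)$, and we denote the element it represents by $w$ as well. For an infinite word $\gamma=s_1s_2\cdots$ we put $p_t=s_1\cdots s_t$, and let $D(\gamma)$ be the set of letters occurring infinitely often. The words $s_{t+1}s_{t+2}\cdots$, $t\geq0$, are the tails of $\gamma$.

\begin{defn}
A finite word $w$ {\bf absorbs} $E\in\Gamma$ at cost $C$ if
\[ |Ew|\leq\ell(w)+C. \]
An infinite word does so if one of its prefixes does, in which case so do all the longer prefixes. The group $\Gamma$ is {\bf absorbing} if for every $S$ there is a constant $C$ such that every infinite word $\gamma$ absorbs every element of $\Gamma\cap\fj_{D(\gamma)}$ at cost $C$.
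\end{defn}

\begin{prop}\label{consequences}
Suppose that $\Gamma$ is absorbing.
\begin{enumerate}
\item For every $S$, the Busemann points fall into at most $2^{|S|}$ classes in the reduced horoboundary, and $\Gamma$ fixes each of them.
\item The group $\Gamma$ has property EH if and only if it is nonsingular.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Up to translation, a Busemann point has the form
\[ b(x)=\lim_{n\to\infty}\big(|x^{-1}p_n|-n\big), \]
where $\gamma$ is a geodesic word all of whose letters lie in $D=D(\gamma)$. The sequence on the right is nonincreasing and eventually constant. Given $x,g\in\Gamma$, choose $t$ with $b(x)=|x^{-1}p_t|-t$. The element $E=gp_t^{-1}g^{-1}p_t$ lies in $\fj_D$, so it is absorbed by the tail following $p_t$. From
\[ x^{-1}g^{-1}p_n=(x^{-1}p_t)\,g^{-1}\,(E\,p_t^{-1}p_n) \]
we get $b(gx)\leq b(x)+|g|+C$. The same holds for $g^{-1}$, so the class of $b$ is fixed.

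It remains to see that this class depends only on $D$. Let $\gamma'$ be another such word with the same $D$, with prefixes $p_t'$ and limit $b'$. Choose $t$ with $b'(x)=|x^{-1}p'_t|-t$. For large $n$ the letters of $p_n$ can be permuted to form a word $p'_tw$, and then $E=(p_t'w)^{-1}p_n$ lies in $\fj_D$. Since
\[ x^{-1}p_m=(x^{-1}p_t')\,w\,(E\,p_n^{-1}p_m), \]
letting $m\to\infty$ gives $b(x)\leq b'(x)+C$. By symmetry $|b-b'|\leq C$.

(2) Suppose that $\Gamma$ is nonsingular. A product of $n$ elements of $S\cap\fn_2$ has norm $O(\sqrt n)$, by the usual estimate of the word norm \cite{Gu}. Hence $D(\gamma)\not\subset\fn_2$ for every infinite geodesic word $\gamma$, and so $\fj_{D(\gamma)}=\fn_2$. Fix $E\in[\Gamma,\Gamma]$. Every infinite geodesic word absorbs $E$ and $E^{-1}$ at cost $C$. By K\"onig's lemma, so does every sufficiently long finite geodesic word. Applying this to geodesic words for $y$ and $Ey$ gives EH.

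Conversely, suppose that $\fj_a\neq\fn_2$ for some $a\in\Gamma\setminus\fn_2$. Take a homomorphism $\xi:\Gamma\to\bbZ$ with $\xi(a)>0$. After replacing $a$ by a large power, we can choose $S$ containing $a$ so that $\xi(s)<\xi(a)$ for all other $s\in S$. If $E\in[\Gamma,\Gamma]$ and $|Ea^n|\leq n+C$, then a geodesic word for $Ea^n$ has at most $C\xi(a)$ letters other than $a$. As $a$ is central modulo $\fj_a$ and $\xi(E)=0$, the image of $E$ in $N/\fj_a$ lies in a finite set depending only on $C$. But $[\Gamma,\Gamma]$ has infinite image, so EH fails.
\end{proof}

\section{A Sorting Theorem for Products of Conjugates}\label{sec3}

Fix $S$ and an infinite word $\gamma$. An {\bf ordered product} is an expression
\[ F=(p_{t_1}c_1p_{t_1}^{-1})\cdots(p_{t_k}c_kp_{t_k}^{-1}),\qquad t_1\leq\dots\leq t_k,\quad c_i\in\Gamma . \]
Its {\bf cost} is $\sum|c_i|$, and it {\bf starts after} $t'$ if $t_1\geq t'$. For $n\geq t_k$, the element $Fp_n$ is spelled by inserting $c_i$ at position $t_i$ of the word $p_n$, for each $i$. Thus $\gamma$ absorbs $F$ at cost $\sum|c_i|$. In this section we show that for certain groups the requirement $t_1\leq\dots\leq t_k$ can be removed.

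\begin{defn}
The lattice $\Gamma$ is {\bf balanced} if $\fn$ is a sum, not necessarily direct, of rational ideals, each of which is abelian or has a complex structure commuting with $\ad(\fn)$.
\end{defn}

\begin{example}
A lattice in a complex group is balanced, the only ideal needed being $\fn$. The group $\UT_n(\bbZ)$ is balanced too: for each $k$, the matrices supported on the entries $(i,j)$ with $i\leq k<j$ form an abelian ideal. The Heisenberg group $\UT_3(\bbZ)$ is in addition nonsingular.
\end{example}

An infinite word is {\bf recurrent} if each of its prefixes occurs in it infinitely often.

\begin{theorem}\label{sorting}
A balanced lattice $\Gamma$ has a finite index subgroup $\Gamma_0$ with the following property. For each $c\in\Gamma_0$ there is a constant $C(c)$ such that, for every recurrent word $\gamma$ and all $t,t'\geq0$, the element $p_tcp_t^{-1}$ equals an ordered product of cost at most $C(c)$ which starts after $t'$.
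\end{theorem}

Applying the theorem to one factor after another gives the form in which we will use it.

\begin{cor}\label{unordered}
Let $\gamma$ be recurrent, let $c_1,\dots,c_k\in\Gamma_0$, and let $t_1,\dots,t_k,t'\geq0$ be arbitrary. Then $\prod_ip_{t_i}c_ip_{t_i}^{-1}$ equals an ordered product of cost at most $\sum_i C(c_i)$ which starts after $t'$.
\end{cor}

The assumption on $\Gamma$ enters only through the next lemma.

\begin{lemma}\label{design}
Let $\fa\neq0$ be a rational ideal of nilpotency class $r$, which is abelian or has a complex structure commuting with $\ad(\fn)$. Let $\Lambda\subset\Gamma$ be an additive lattice in $\fa$. There are a linear map $\varphi:\fa\to\fa$ commuting with $\ad(\fn)$, with $\varphi\Lambda\subset\Lambda$, and a list $\zeta_1=1,\zeta_2,\dots,\zeta_m$ of nonnegative powers of $\varphi$, such that
\begin{equation}\label{eq:design}
\zeta_1^k+\dots+\zeta_m^k=0\qquad\text{for } 1\leq k\leq r.
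\end{equation}
\end{lemma}

\begin{proof}[Proof of the lemma]
If $\fa$ is abelian, take $\varphi=-1$ and the list $1,-1$. Otherwise, the commutant of $\ad(\fn)$ in $\operatorname{End}(\fa)$ contains multiplication by the complex number $e^{i}$, no positive power of which is real. This commutant is defined over $\bbQ$. It therefore contains a rational element $\varphi$ such that none of $\varphi,\dots,\varphi^r$ has a real eigenvalue. After multiplying $\varphi$ by a positive integer we have $\varphi\Lambda\subset\Lambda$.

Let $\chi\in\bbZ[T]$ be the product of the characteristic polynomials of $\varphi,\dots,\varphi^r$. It is monic and positive on $\bbR$. By P\'olya's theorem \cite{P}, the polynomial $P=(1+T)^n\chi=\sum_jm_jT^j$ has positive coefficients for large $n$. List each $\varphi^j$ with multiplicity $m_j$. The sum in \eqref{eq:design} is then $P(\varphi^k)=0$.
\end{proof}

\begin{proof}[Proof of the theorem]
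Write $\fn$ as a sum of finitely many ideals $\fa$ as in the lemma, and choose $\Lambda$ in each. The group $\Gamma_0$ generated by these lattices spans $\fn$, so it has finite index. The set of elements $c$ satisfying the conclusion is closed under products. We may therefore assume that $c$ belongs to one of the lattices $\Lambda\subset\fa$.

Consider an ordered product $F$ with all $c_i\in\Lambda$. For a nonnegative power $\zeta$ of $\varphi$, let $F(\zeta)$ be the ordered product obtained by replacing each $c_i$ with $\zeta c_i$. The map $\zeta$ commutes with $\Ad(N)$, and $[\zeta X,Y]=[X,\zeta Y]=\zeta[X,Y]$ for $X,Y\in\fa$. The Baker--Campbell--Hausdorff formula therefore gives $F(\zeta)=\sum_{k=1}^r\zeta^kZ_k$, with $Z_k\in\fa$ independent of $\zeta$. By \eqref{eq:design},
\begin{equation}\label{eq:sum}
F(\zeta_1\zeta)+\dots+F(\zeta_m\zeta)=0 .
\end{equation}

Let $p_n$ be a prefix containing all the positions used by $F$. By recurrence, there are disjoint occurrences of $p_n$ starting at positions $0=\tau_1<\tau_2<\dots<\tau_m$, with $\tau_2\geq t'$. As $p_{\tau_l+u}=p_{\tau_l}p_u$ for $u\leq n$, the expression
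\[ F'=\prod_{l=1}^m p_{\tau_l}F(\zeta_l)p_{\tau_l}^{-1} \]
is again an ordered product with entries in $\Lambda$. It consists of $F$ followed by factors at positions at least $t'$. Suppose that $F(\zeta)\in\fn_j$ for all $\zeta$. On $\fn_j/\fn_{j+1}$ conjugation is trivial and multiplication is addition. Hence \eqref{eq:sum} shows that $F'(\zeta)\in\fn_{j+1}$ for all $\zeta$.

Start from $F=p_tc^{-1}p_t^{-1}$ and repeat this step $q$ times, where $q$ is the class of $N$. We obtain an identity $p_tc^{-1}p_t^{-1}\cdot F''=e$, where $F''$ is an ordered product starting after $t'$. It has fewer than $m^q$ entries, each of the form $-\zeta_{l_1}\cdots\zeta_{l_q}c$. Its cost is thus bounded independently of $\gamma$, $t$ and $t'$.
\end{proof}

\section{Balanced Groups - Proof of Theorem A.}\label{sec4}

In this section $\Gamma$ is a balanced lattice and $S$ is fixed. All constants depend only on $\Gamma$ and $S$.

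\begin{prop}\label{oneletter}
There is a constant $C$ such that every infinite word $\gamma$ has a letter $a\in D(\gamma)$ for which every tail of $\gamma$ absorbs every element of $\Gamma\cap\fj_a$ at cost $C$.
\end{prop}

\begin{cor}\label{absorbing}
Every balanced lattice is absorbing.
\end{cor}

Theorem~\ref{thmA} follows from Corollary~\ref{absorbing} and Proposition~\ref{consequences}.

\begin{proof}[Proof of Proposition~\ref{oneletter} $\Rightarrow$ Corollary~\ref{absorbing}]
We prove the following for all $A\subset S$, by downward induction on $|A|$. There is a constant $C_A$ such that, whenever $A\subset D(\gamma)$ and $E\in\Gamma\cap\fj_{D(\gamma)}$, there are a prefix $w$ of $\gamma$ and a word $w'$ with
\[ \ell(w')\leq\ell(w)+C_A\quad\text{and}\quad w'\equiv Ew \pmod{\fj_A}. \]
The case $A=\emptyset$ is the corollary.

If $A=D(\gamma)$, take both words empty. Otherwise, erase the letters of $A$ from $\gamma$, and apply Proposition~\ref{oneletter} to the remaining infinite word to get a letter $a\in D(\gamma)\setminus A$. The statement for $A\cup\{a\}$ gives words $w,w'$ with $Ew=w'E'$ and $E'\in\Gamma\cap(\fj_A+\fj_a)$. The subgroup $(\Gamma\cap\fj_a)(\Gamma\cap\fj_A)$ has finite index in this group. So $E'\equiv fE''$ modulo $\fj_A$, where $E''\in\Gamma\cap\fj_a$ and $f$ lies in a fixed finite set.

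By the choice of $a$, the word $\gamma$ has a prefix $wv$ such that the word $v^0$, obtained from $v$ by erasing the letters of $A$, absorbs $E''$ at cost $C$. Let $z$ be the word formed by the erased letters. They are central modulo $\fj_A$, whence
\[ Ewv\equiv w'f\,(E''v^0)\,z\pmod{\fj_A}. \]
The right side has norm at most $\ell(wv)+C_{A\cup\{a\}}+|f|+C$.
\end{proof}

We turn to Proposition~\ref{oneletter}. Choose a basis $e_1,\dots,e_d$ of $L$ adapted to the lower central series, so that $(\Ad(g)-1)e_i$ is always a linear combination of the $e_j$ with $j>i$. Since $\Gamma_0$ is Zariski dense in $N$, there is a finite set $Y\subset\Gamma_0$, containing the identity, such that $\Ad(Y)$ and $\Ad(N)$ have the same linear span. To an infinite word $\gamma$ we associate
\[ V_\gamma=\{\pm\Ad(yp_t)e_i~|~y\in Y,\ t\geq0,\ 1\leq i\leq d\}\subset L \]
and its convex hull $B_\gamma$.

We will use the theorem of Stromquist and Woodall \cite{SW}: given $n$ nonatomic probability measures on an interval and $\theta\in[0,1]$, some union of at most $n$ subintervals has measure $\theta$ for each of them.

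\begin{lemma}\label{convex}
There are constants $k$ and $C$ such that, for every $\gamma$, each point of $B_\gamma$ is within Euclidean distance $C$ of a sum of at most $k$ elements of $V_\gamma$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem and the finiteness of $Y$, it suffices to approximate $\theta\Ad(p_t)e_i$, for $0\leq\theta\leq1$, by a sum of boundedly many vectors $\pm\Ad(p_u)e_j$ with bounded error. We do so by downward induction on $i$. Define a step function $\Delta:[0,t]\to\fn$, whose value on $(u-1,u]$ is
\[ \Ad(p_u)e_i-\Ad(p_{u-1})e_i=\Ad(p_{u-1})(\Ad(s_u)-1)e_i . \]
Apply the Stromquist--Woodall theorem to the positive and negative parts of the coordinates of $\Delta$, normalizing those which are nonzero. We get a union $I$ of at most $2d$ intervals with
\[ \theta\Ad(p_t)e_i=\theta e_i+\theta\int_0^t\Delta=\theta e_i+\int_I\Delta . \]
The integral over an interval with integer endpoints $u,v$ is $\Ad(p_v)e_i-\Ad(p_u)e_i$. Rounding the endpoints of $I$ to integers changes the integral by boundedly many vectors $\theta'\Ad(p_u)e_j$, with $j>i$ and $\theta'$ bounded. After separating the integer part of $\theta'$, these are covered by the induction hypothesis. For $i=d$ there are no such terms.
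\end{proof}

\begin{lemma}\label{ideal}
There is a constant $C$ such that every recurrent word $\gamma$ has an ideal $\fj(\gamma)\subset\fn$, not necessarily rational, with the following properties.
\begin{enumerate}
\item The operators $\Ad(p_t)$, $t\geq0$, form a bounded set on $\fn/\fj(\gamma)$.
\item Let $E\in\Gamma$ be within Euclidean distance $1$ of $\fj(\gamma)$, and let $t'\geq0$. Then $E=fF$, where $|f|\leq C$, and each of $F$ and $F^{-1}$ equals an ordered product of cost at most $C$ which starts after $t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $B_\gamma$ is a symmetric convex neighborhood of $0$. Let $\fj=\fj(\gamma)$ be the largest linear subspace it contains. Then $B_\gamma$ is bounded modulo $\fj$. By the choice of $Y$, each operator $\Ad(g)$, $g\in N$, maps $B_\gamma$ into a multiple of itself. Hence $\fj$ is an ideal, and (1) holds.

Choose $M_0\geq1$ with $M_0L\subset\Gamma_0$, and let $k$ be as in Lemma~\ref{convex}. There are an integer $M\geq1$ and a group word $W$ such that
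\begin{equation}\label{eq:linear}
W(X_0,\dots,X_k)=M(X_0+\dots+X_k)\qquad\text{for all } X_0,\dots,X_k\in\fn .
\end{equation}
Indeed, in the free nilpotent Lie algebra over $\bbQ$ on $X_0,\dots,X_k$, of the same class as $\fn$, every element has a positive multiple in the group generated by the $X_i$. The group law of $N$ is polynomial with rational coefficients, so there is an integer $M'\geq1$ such that $X^{-1}X'\in MM_0L$ whenever $X,X'\in L$ are congruent modulo $M'L$. Fix a finite subset of $\Gamma$ meeting each class of $L/M'L$ that meets $\Gamma$.

Given $E$ as in (2), take $f$ in this finite set congruent to $E$. Then $F=f^{-1}E$ equals $MM_0v$ for some $v\in L$. Modulo $\fj$, the element $E$ is congruent to some $X$ in the Euclidean unit ball, and $F$ is congruent to $f^{-1}X$. Thus the distance from $v$ to $\fj\subset B_\gamma$ is bounded independently of $\gamma$ and $E$. By Lemma~\ref{convex},
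\[ v=v_0+v_1+\dots+v_k, \]
where $v_1,\dots,v_k\in V_\gamma\cup\{0\}$ and $v_0$ lies in a fixed finite subset of $L$. Now \eqref{eq:linear} gives $F=W(M_0v_0,\dots,M_0v_k)$. Each $M_0v_i$ has the form $y\,(p_tcp_t^{-1})\,y^{-1}$, with $y\in Y$ and $c$ in a fixed finite subset of $\Gamma_0$. Since $p_0=e$, both $F$ and $F^{-1}$ are products of boundedly many elements $p_tcp_t^{-1}$, with $c$ in a fixed finite subset of $\Gamma_0$. Corollary~\ref{unordered} completes the proof.
\end{proof}

The ideal $\fj(\gamma)$ may be too small for our purpose. We use it only to create long powers of a letter.

\begin{lemma}\label{powers}
There is a constant $C$ with the following property. If $\gamma$ is recurrent, $a$ is a letter of $\gamma$ and $m\geq1$, then some prefix $u$ of $\gamma$ represents the same element as a word $u_1a^mu_2$ of length at most $\ell(u)+C$.
\end{lemma}

\begin{proof}
Let $\fj=\fj(\gamma)$, and let $Z<N$ be the preimage of the center of $N/\fj$. The adjoint representation on $\fn/\fj$ embeds $N/Z$ as a closed unipotent group. So the sequence $(p_t)$ is bounded in $N/Z$, by Lemma~\ref{ideal}(1). Choose positions $t_1<t_2<\cdots$, each followed by the letter $a$, such that $p_{t_i}$ converges in $N/Z$. The subword between $t_i$ and $t_{i+1}$ has the form $w_i=ax_i$, and $w_i\to e$ in $N/Z$.

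Put $t'=t_{i+m}$. Inside $p_{t'}$, replace the subword $w_i\cdots w_{i+m-1}$ by the word of the same length
\[ a^mx_{i+m-1}\cdots x_{i+1}x_i, \]
which represents $(a^{m-1}w_{i+m-1}a^{1-m})\cdots(aw_{i+1}a^{-1})\,w_i$. The new prefix represents $E_ip_{t'}$, where
\[ E_i=p_{t_i}\,(a^{m-1}w_{i+m-1}a^{1-m})\cdots(aw_{i+1}a^{-1})\,w_i\,(w_i\cdots w_{i+m-1})^{-1}\,p_{t_i}^{-1}. \]
Each of $p_{t_i},w_i,\dots,w_{i+m-1}$ has total exponent zero here. Hence the image of $E_i$ in $N/\fj$ is a continuous function of their images in $N/Z$, and it tends to $e$ as $i\to\infty$.

For large $i$, Lemma~\ref{ideal}(2) therefore gives $E_i=fF$, so that $p_n=f^{-1}E_iF^{-1}p_n$. For large $n$ we spell the right side in three steps. First make the insertions in $p_n$ prescribed by $F^{-1}$, all at positions at least $t'$. Then rearrange the prefix $p_{t'}$ as above. Finally write $f^{-1}$ in front. The resulting word contains $a^m$, and its length exceeds $n$ by a bounded amount.
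\end{proof}

\begin{proof}[Proof of Proposition~\ref{oneletter}]
The set of limit points of the tails of $\gamma$ is compact and shift invariant. A point $\gamma'$ in a minimal subset of it is a recurrent word, and every subword of $\gamma'$ occurs in every tail of $\gamma$. Let $a$ be a letter of $\gamma'$.

Apply Lemma~\ref{ideal} to the word $aaa\cdots$. A unipotent operator with bounded powers is the identity, so $\fj(aaa\cdots)\supset\fj_a$. Consequently, for each $E\in\Gamma\cap\fj_a$ some power $a^m$ absorbs $E$ at a cost $C_1$ independent of $E$. Let $u$ be the prefix of $\gamma'$ given by Lemma~\ref{powers} for this $m$, and let $C_2$ be the constant of that lemma. Any tail of $\gamma$ has a prefix of the form $w=vu$. As $w$ represents $vu_1a^mu_2$, it absorbs the conjugate $E^*=(vu_1)E(vu_1)^{-1}$ at cost $C_1+C_2$.

If $E\in\fn_j$, then $Ew=E^*wE'$ with $E'\in\Gamma\cap\fj_a\cap\fn_{j+1}$. Repeat the argument with $E'$ and the tail following $w$. The process ends after at most $q$ steps, where $q$ is the class of $N$, and the total cost is at most $q(C_1+C_2)$.
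\end{proof}

\section{Groups over Number Fields - Proofs of Theorems B and C.}\label{sec5}

Let $\fg$ be a finite dimensional nilpotent Lie algebra over a number field $K$, viewed as the group of $K$-points of the corresponding unipotent group. Its arithmetic subgroups are the finitely generated subgroups spanning $\fg$ over $\bbQ$. They are lattices in $\fn=\fg\otimes_\bbQ\bbR$.

\begin{prop}\label{imaginary}
If $K$ has no real embedding and $\fg$ is generated over $K$ by two elements, then every arithmetic subgroup $\Gamma$ has property EH.
\end{prop}

\begin{proof}
The Lie algebra $\fn$ is defined over $K\otimes_\bbQ\bbR\cong\bbC\times\dots\times\bbC$, so it is complex. An element $a\in\Gamma\setminus\fn_2$ belongs to a generating pair $a,b$ of $\fg$, and $[a,Kb]+\fg_3=\fg_2$. This gives \eqref{eq:nonsing}. Apply Corollary~\ref{absorbing} and Proposition~\ref{consequences}.
\end{proof}

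For Theorem~\ref{thmB} we need an embedding into a nilpotent Lie algebra with two generators. The corresponding fact for groups is due to Roman'kov \cite{Ro}. We include a short argument, modeled on the wreath product construction of \cite{NN}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The given group embeds in some $\UT_n(\bbZ)$, see \cite[Chapter 5]{Se}. Consider the Lie algebra of strictly upper triangular matrices of size $2n-1$ over $\bbQ[T]$, extended by the derivation $\partial=d/dT$. Write $e_{ij}$ for the matrix units, and let $\fg$ be the $\bbQ$-subalgebra generated by $\partial$ and
\[ u=\sum_{j=1}^{n-1}\big(T^{n-j}e_{2j-1,2j}+T^{n+j}e_{2j,2j+1}\big). \]
The matrices in $\fg$ have entries of bounded degree, so $\fg$ is finite dimensional and nilpotent.

The degrees of two consecutive superdiagonal entries of $u$ add up to $2n$ for the pairs displayed, and to $2n-1$ for the other pairs. It follows that $[\partial^{n-j}u,\partial^{n+j}u]$ is a nonzero rational multiple of $e_{2j-1,2j+1}$. Hence $\fg$ contains all the rational strictly upper triangular matrices supported on odd rows and columns. As a group, it thus contains $\UT_n(\bbZ)$. This subgroup and a $\bbQ$-basis of $\fg\otimes\bbQ(i)$ generate an arithmetic subgroup of $\fg\otimes\bbQ(i)$, to which Proposition~\ref{imaginary} applies.
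\end{proof}

We now describe the obstruction coming from a real embedding. The positivity behind it is the one used in \cite{Bo} and \cite{BT}, and goes back to an observation of Stoll reported in \cite{Bo}. The real Engel group consists of the pairs $(f,y)$, where $f\in\bbR[T]$ has degree at most two and $y\in\bbR$, with the product
\[ (f,y)(f',y')=\big(f+f'(\cdot+y),\,y+y'\big). \]

\begin{prop}\label{real}
Let $g\mapsto(f_g,y_g)$ be a homomorphism from $\Gamma$ to the real Engel group, with $y_g$ not identically zero. Let $\xi:\Gamma\to\bbR$ be a nonzero homomorphism, and let $A\subset S$ be the set of letters maximizing $\xi$. Assume that for all $s\in A$ we have $y_s=0$ and the coefficient of $T^2$ in $f_s$ is positive. Then the class of some Busemann point is not fixed by $\Gamma$.
\end{prop}

\begin{proof}
Choose $a\in A$ and $T_0\in\bbR$ making $\mu=f_a(T_0)$ as small as possible. The word $aaa\cdots$ is geodesic, and we let $b$ be its Busemann point. Take $g$ with $y_g\neq0$, so that $\mu'=f_a(T_0+y_g)>\mu$.

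Suppose that $b(ga^n)\leq b(a^n)+C=-n+C$ for all $n$. Then for each $n$ there are $m$ and a word $w$ with $a^m=ga^nw$ and $\ell(w)\leq m-n+C$. Since $\xi(w)=(m-n)\xi(a)-\xi(g)$, the word $w$ has $m-n+O(1)$ letters in $A$ and $O(1)$ other letters, with constants independent of $m$ and $n$. In particular the $y$-coordinates of its prefixes are bounded. Evaluating the polynomial parts of $a^m=ga^nw$ at $T_0$, we obtain
\[ m\mu\geq n\mu'+(m-n)\mu-O(1). \]
This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
One direction is Proposition~\ref{imaginary}. For the other, assume $K\subset\bbR$ and let $\fg$ be the Lie algebra of $U$. The quotient of $\fg/\fg_4$ by a hyperplane of $\fg_3/\fg_4$ has dimension four and class three. It is therefore the Engel algebra over $K$, the semidirect product of the polynomials of degree at most two with $K\,d/dT$. This gives a homomorphism from $\Gamma$ to the real Engel group. Let $\xi(g)$ be the coefficient of $T^2$ in $f_g$.

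Every element of $U(K)$ has a positive power in $\Gamma$, so some $a\in\Gamma$ satisfies $y_a=0$ and $\xi(a)>0$. Adjoin $a^{\pm n}$ to any finite symmetric generating set. For large $n$ the letter $a^n$ is the only one maximizing $\xi$, and Proposition~\ref{real} applies.
\end{proof}

\begin{remark}
A nonabelian free nilpotent group of class at least three violates the conjecture for every $S$. Indeed, map it onto the free nilpotent group of rank two and class three. Let $v$ be a vertex of the convex hull of the image of $S$ in the abelianization $\bbZ^2$, and let $\xi$ be a linear functional exposing $v$. By freeness of the real Lie algebra, there is a homomorphism to the real Engel group taking a lift of $v$ to $(T^2,0)$ and a lift of an independent vector to $(0,1)$. It satisfies the hypotheses of Proposition~\ref{real}.
\end{remark}

\section{A Horofunction Which Is Not Fixed}\label{sec6}

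The two parts of Theorem~\ref{thmA} cannot be merged: the conjecture may hold at all Busemann points and fail elsewhere.

\begin{prop}
There are a lattice in a complex nilpotent Lie group of class three, and a finite generating set of it, for which the action on the reduced horoboundary is nontrivial.
\end{prop}

\begin{proof}
To a path from the origin in $\bbC^4$, with coordinates $(x,y,v,u)$, assign its endpoint and the integrals of the forms
\[ (y+2v)\,dx,\qquad x\,du,\qquad y\,du,\qquad xy\,du . \]
Together with the constant forms, these span a translation invariant space. Concatenation of paths thus defines a polynomial group law on $\bbC^8$, which is nilpotent of class three with abelianization $\bbC^4$. Let $S$ consist of the sixteen segments that change one coordinate by $\pm1$ or $\pm i$. It generates a lattice $\Gamma\subset\bbZ[i]^8$. Let $a,s,b,g\in S$ be the segments adding $1$ to $x,y,v,u$ respectively.

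Put $n=4m$ and $w_m=b^ma^nb^{-m}$. For even $j$ with $0\leq j\leq 2m$ we have $w_m=s^j\,b^{m-j/2}a^nb^{j/2-m}s^{-j}$, so
\begin{equation}\label{eq:upper}
d(s^j,w_m)\leq n+2m .
\end{equation}
Suppose that $d(gs^j,w_m)\leq n+2m+C$. We will bound $j$ in terms of $C$ alone. A geodesic from $gs^j$ to $w_m$ gives a path from $(0,j,0,1)$ to $(n,0,0,0)$ along which
\begin{equation}\label{eq:integrals}
\int(y+2v)\,dx=2mn,\qquad \int(j-y)(n-x)\,du=-jn .
\end{equation}
Let $n+\alpha$, $j+\beta$, $\nu$ and $\kappa$ be the numbers of its steps in the coordinates $x,y,v,u$. Then $\alpha,\beta\geq0$ and
\begin{equation}\label{eq:length}
\alpha+j+\beta+\nu+\kappa\leq 2m+C .
\end{equation}
Along the path, $|v|\leq\nu/2$ and $|j-y|+|y|\leq j+\beta$, whence $|y|\leq j+\beta/2$. The first integral in \eqref{eq:integrals} gives
\[ j+\beta/2+\nu\geq\frac{2mn}{n+\alpha}\geq 2m-\alpha/2 . \]
Comparing with \eqref{eq:length}, we find $\alpha/2+\beta/2+\kappa\leq C$.

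In the remaining estimates the implied constants depend only on $C$. By \eqref{eq:length} we have $2|v|\leq 2m-j+C$. Using the first integral again,
\[ 2mn\leq\int\big(|y|+2m-j+C\big)\,|dx| . \]
Hence the function $\rho=j+\beta-|y|$, which satisfies $\rho\geq|j-y|$, has $\int\rho\,|dx|=O(n)$. After any given point of the path, $|y|$ can exceed its value at that point by at most $\beta$, and the remaining variation of $x$ is at least $|n-x|$. At every point we therefore have $(\rho-\beta)\,|n-x|\leq\int\rho\,|dx|$, and so
\[ |(j-y)(n-x)|=O(n). \]
The second integral in \eqref{eq:integrals} involves only $\kappa\leq C$ steps. Thus $jn=O(n)$, and $j$ is bounded as claimed.

Let $h$ be a horofunction obtained as a limit along a subsequence of $(w_m)$. By \eqref{eq:upper} and the bound just proved, $h(gs^j)-h(s^j)\to\infty$ along even $j$. The class of $h$ is therefore not fixed.
\end{proof}

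\end{document}
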